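\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}^+}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Continuity of spectral averaging without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be the average of the spectral measures of $A+\lambda B$ against a measure $\nu$. We ask which self-adjoint $B$ pass the continuity of $\nu$ on to $\kappa$, apart from spectrum that $A$ already has. Absolute continuity is inherited if the positive or the negative part of $B$ has rank at most one. Continuity with respect to every Hausdorff measure is inherited, without loss, if $B$ is semidefinite or has rank two. Both conditions are necessary when $\ker B$ is infinite dimensional. In particular, Kotani's trick in this form holds for all perturbations of rank at most three and fails in rank four.
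\end{abstract}

\maketitle

\section{Introduction}
Let $A$ and $B$ be bounded self-adjoint operators on a separable Hilbert space $\cH$, and let $E_\lambda$ be the spectral resolution of
\[
A_\lambda:=A+\lambda B,\qquad \lambda\in\R .
\]
Given $\phi\in\cH$ and a $\sigma$-finite Borel measure $\nu$ on $\R$, put
\begin{equation}\label{eq_kappa}
\mu_\lambda(\cdot)=\langle\phi,E_\lambda(\cdot)\phi\rangle,\qquad \kappa(\cdot)=\int\mu_\lambda(\cdot)\ud\nu(\lambda).
\end{equation}
If $B=\langle\phi,\cdot\rangle\phi\neq0$ and $\nu$ is Lebesgue measure, then $\kappa$ is Lebesgue measure as well. This is Kotani's trick, which underlies the Simon--Wolff criterion \cite{Si,SW}.

A \emph{gauge} is a continuous, strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$. We write $\Lambda^h$ for the associated Hausdorff measure. A measure is \emph{$h$-continuous} ($h$c) if it vanishes on all Borel sets of zero $\Lambda^h$ measure. For $h(t)=t^\alpha$ we write $\alpha$c, so that 1c means absolutely continuous. Our starting point is the following result.

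\begin{theorem}[Marx \cite{Ma}]\label{thm_marx}
Let $B=\langle\phi,\cdot\rangle\phi$. Absolute continuity of $\nu$ implies that of $\kappa$. For $0<\delta<\alpha<1$, $\alpha$-continuity of $\nu$ implies $\delta$-continuity of $\kappa$.
\end{theorem}

For $B\ge0$ much more is known. Absolute continuity is treated by Howland \cite{Ho} and by Krishna and Stollmann \cite{KS}, and exact averaging formulas are given in \cite{LST,LT}. Combes, Hislop and Klopp \cite{CHK} and Stollmann \cite{St} bound the modulus of continuity of $\kappa$ by that of $\nu$ when $\phi\in\Ran B^{1/2}$. Their estimate already yields the endpoint $\delta=\alpha$ in Theorem \ref{thm_marx}.

These results depend on the sign of $B$, and the question of removing it is raised in \cite{LST}. Grech, Jak\v{s}i\'c and Westrich \cite{GJW} proved an averaging theorem for the particular rank two perturbations that couple a finite system to reservoirs. In general there is an obstruction: for indefinite $B$, all the $A_\lambda$ may share an eigenvalue \cite{GNN}. One therefore has to allow for spectrum already present in $A$.

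\begin{definition}
$B$ \emph{preserves $h$-continuity} if for every $A$, every $\phi$ and every $h$c measure $\nu$ one has $\kappa(S)=0$ for all Borel sets $S$ with $\Lambda^h(S)=0$ and $E_0(S)=0$.
\end{definition}

Let $n_\pm(B)$ be the ranks of the positive and negative parts of $B$, and call $n(B):=\min\{n_+(B),n_-(B)\}$ the \emph{index} of $B$. We prove the following classification.

\begin{theorem}\label{thm_main}
\begin{itemize}
\item[(i)] If $n(B)\le1$, then $B$ preserves absolute continuity.
\item[(ii)] If $n(B)=0$ or $B$ has rank two, then $B$ preserves $h$-continuity for every gauge $h$. If $n(B)=0$, $\phi\in\overline{\Ran B}$ and $\nu$ is $h$c, then $\kappa$ itself is $h$c.
\item[(iii)] Let $\dim\ker B=\infty$. Then $B$ preserves absolute continuity only if $n(B)\le1$, and it preserves $h$-continuity for every $h$ only if $n(B)=0$ or $B$ has rank two.
\end{itemize}
\end{theorem}

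Part (ii) contains Theorem \ref{thm_marx} with $\delta=\alpha$. The case $n(B)=0$ is essentially known, as explained above; the new statements are those for indefinite $B$. In (i) the rank may be infinite. The hypothesis of (iii) holds for every finite rank $B$ if $\dim\cH=\infty$. We deduce (iii) from a stronger statement.

\begin{theorem}\label{thm_ex}
Let $B$ be indefinite, of rank at least three, with $\dim\ker B=\infty$. There is an uncountable compact set $K\subseteq[1,2]$ with the following property. For every gauge $h$ there exist $A$, $\phi\in\Ran B$ and a Borel set $S$ such that
\[
\Lambda^h(S)=0,\qquad E_\lambda(S)=0\ \text{ for }\lambda\in\mathbb{Q}\setminus[1,2],\qquad \inf_{\lambda\in K}\mu_\lambda(S)>0 .
\]
One can take $K=[1,2]$ if $n(B)\ge2$, and $K$ of Hausdorff dimension one if $B$ has infinite rank.
\end{theorem}

Thus in rank four even a Lebesgue average can charge a set of dimension zero on which $A$ has no spectral mass. For a fixed exponent $0<\alpha<1$ and $\dim\ker B=\infty$, the two theorems decide whether $\alpha$-continuity is preserved in all cases but one. We leave that case open: index one and finite rank at least three.

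Sec.~\ref{sec_borel} collects facts about Borel transforms. Sec.~\ref{sec_avg} treats index one, and Sec.~\ref{sec_haus} treats semidefinite and rank two perturbations. Sec.~\ref{sec_flat} develops the construction behind Theorem \ref{thm_ex}. The proofs are completed in Sec.~\ref{sec_main}.

\section{Borel transforms \& spectral projections}\label{sec_borel}

Inner products are linear in the second argument. For $z$ in the upper half-plane $\Hp$ and a measure $\eta$ on $\R$, set
\[
p_z(y)=\im\frac1{y-z},\qquad F_\eta(z)=\int\frac{\mathrm d\eta(y)}{y-z},\qquad P_\eta(z)=\int p_z\ud\eta .
\]
Boundary limits at $x\in\R$ are taken along $z=x+i\epsilon$, $\epsilon\downarrow0$. Parts (i) and (ii) below are classical. Part (iii) is Poltoratski's theorem \cite{JL,Po}.

\begin{theorem}\label{thm_facts}
Let $\eta$ denote a positive measure with $\int(1+y^2)^{-1}\ud\eta<\infty$.
\begin{itemize}
\item[(i)] A nonnegative harmonic function on $\Hp$ has a unique representation $c\im z+P_\eta(z)$ with $c\ge0$, and likewise for matrix-valued functions. Hence inequalities between such functions pass to their measures, and a real harmonic $v$ with $|v|\le CP_\eta$ equals $P_{f\eta}$ for some $|f|\le C$.
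\item[(ii)] For bounded Borel $f$, $P_{f\eta}/P_\eta\to f$ $\eta$-a.e. Moreover $P_\eta\to\infty$ $\eta_{\rm sing}$-a.e.
\item[(iii)] If $\eta$ is finite and $\sigma$ is a finite complex measure, then $F_\sigma/F_\eta$ converges $\eta_{\rm sing}$-a.e. to the density of the $\eta$-absolutely continuous part of $\sigma$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem_red}
If $H,H'$ are bounded self-adjoint operators and $(H-H')1_S(H)=0$, then $1_S(H)\le1_S(H')$.
\end{lemma}
\begin{proof}
The range of $1_S(H)$ is invariant under both operators, and they agree on it.
\end{proof}

We also use that $\lambda\mapsto\mu_\lambda$ is weakly continuous, so that $\lambda\mapsto\mu_\lambda(S)$ is Borel. The $\Lambda^h$-null sets are invariant under dilations and reflections, so $B$ may be multiplied by any nonzero real number.

\section{Spectral averaging for index one}\label{sec_avg}

In this section $\nu$ is Lebesgue measure and
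\begin{equation}\label{eq_index}
B=\langle\phi,\cdot\rangle\phi-C,\qquad\|\phi\|=1,\quad C\ge0,\quad C\phi=0 .
\end{equation}
The average is governed by a fixed point, much like the subordination functions of free probability \cite{BB}.

\begin{prop}\label{prop_res}
There are analytic functions $\omega:\Hp\to\Hp$ and $R:\Hp\to\C$ such that
\begin{equation}\label{eq_res}
P_\kappa=\pi(2\re R-1),\qquad\int g(\lambda)F_{\mu_\lambda}(z)\ud\lambda=2\pi iR(z)g(\omega(z))
\end{equation}
for every $g$ that is analytic on the closed upper half-plane and $O(|\lambda|^{-2})$ there.
\end{prop}
\begin{proof}
Let $A'$ be the compression of $A$ to $\phi^\perp$, and let $\phi'$ be the projection of $A\phi$ onto $\phi^\perp$. The Schur complement formula gives
\[
F_{\mu_\lambda}(z)=\frac1{\lambda-H(z,\lambda)},\qquad H(z,\lambda)=z-\langle\phi,A\phi\rangle+\langle\phi',(A'-\lambda C-z)^{-1}\phi'\rangle .
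\]
For fixed $z$, the function $H$ is bounded and analytic in $\im\lambda\ge0$, and $\im H\ge\im z$. Deform $H$ linearly to the constant $z$ and apply the argument principle on a large half-disc. This shows that $\lambda-H$ has exactly one zero $\omega(z)$ in $\Hp$, which is simple. The zero and the residue $R=1/(1-\partial_\lambda H(z,\omega))$ are analytic in $z$. The residue theorem gives the second formula. It also gives $\int_{-L}^LF_{\mu_\lambda}(z)\ud\lambda\to2\pi iR-\pi i$ as $L\to\infty$, and the imaginary part of this is the first formula.
\end{proof}

In particular $\int(1+x^2)^{-1}\ud\kappa<\infty$. The measure $\kappa$ may have a singular part, but we show that this part is common to all the $A_\lambda$.

\begin{theorem}\label{thm_index}
For $\kappa_{\rm sing}$-a.e. $x$ the boundary value $\omega(x)$ exists and lies in $\Hp$. For every $\lambda\in\R$,
\begin{equation}\label{eq_persist}
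\mathrm d\mu_\lambda(x)\ge\pi^{-1}p_{\omega(x)}(\lambda)\ud\kappa_{\rm sing}(x).
\end{equation}
Consequently $\kappa_{\rm sing}\ll\mu_0$.
\end{theorem}
\begin{proof}
Disintegrate $\mathrm d\mu_\lambda(x)\ud\lambda=\mathrm dm_x(\lambda)\ud\kappa(x)$ with probability measures $m_x$. Write $m(g)$ for the function $x\mapsto\int g\ud m_x$. For $t\ge0$ and $n\in\mathbb N$ let $g_{t,n}(\lambda)=e^{it\lambda}(1-i\lambda/n)^{-2}$.

\emph{The measures $m_x$.} Let $\kappa_L$ be the restriction of $\kappa$ to $[-L,L]$. By \eqref{eq_res} and reflection, $2\pi iR-F_{\kappa_L}$ continues analytically across $(-L,L)$. Hence $2\pi iR/F_{\kappa_L}\to1$ at $\kappa_{\rm sing}$-a.e. point of $(-L,L)$. The integral in \eqref{eq_res} is $F_{m(g)\kappa}$. So by Theorem \ref{thm_facts}(iii), for $\kappa_{\rm sing}$-a.e. $x$,
\[
g_{t,n}(\omega(x+i\epsilon))\to\int g_{t,n}\ud m_x\quad\text{for all $n$ and all rational }t\ge0 .
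\]
Let $w$ be a limit point of $\omega(x+i\epsilon)$. Taking $t=0$ and $n$ large excludes $w=\infty$. Letting $n\to\infty$ gives $e^{itw}=\int e^{it\lambda}\ud m_x$. Therefore $w=\omega(x)$ is unique, and $\kappa_{\rm sing}$-a.e.
\begin{equation}\label{eq_alt}
\mathrm dm_x=\pi^{-1}p_{\omega(x)}\ud\lambda\ \text{ if }\omega(x)\in\Hp,\qquad m_x=\delta_{\omega(x)}\ \text{ if }\omega(x)\in\R .
\end{equation}

\emph{Excluding the second alternative.} Let $\mathrm d\eta=\mathrm d\kappa+\mathrm dx$ and $k=\mathrm d\kappa/\mathrm d\eta$, so that $P_\eta=2\pi\re R$. By the above and Fatou's theorem, $\omega(x)$ exists and is finite $\eta$-a.e. With $g_t=g_{t,1}$ define
\[
N_t(z)=\int\overline{g_t(\lambda)}F_{\mu_\lambda}(z)\ud\lambda,\qquad v_t(z)=\im\bigl(g_t(\omega(z))N_t(z)\bigr).
\]
Then $v_t$ is harmonic. For each $z$ we have $v_t(z)\to0$ as $t\to\infty$, because $N_t(z)$ is bounded in $t$ and $|g_t(\omega)|\le e^{-t\im\omega}$.

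By \eqref{eq_res}, $P_{m(g_t)\kappa}=\int g_t\im F_{\mu_\lambda}\ud\lambda=\pi Rg_t(\omega)-\overline{N_t}/(2i)$. Multiplying by $2\overline{g_t(\omega)}$ and taking real parts yields
\[
v_t=2\re\bigl(\overline{g_t(\omega)}P_{m(g_t)\kappa}\bigr)-|g_t(\omega)|^2P_\eta .
\]
So $|v_t|\le3P_\eta$, and Theorem \ref{thm_facts}(i),(ii) give $v_t=P_{f_t\eta}$ with
\[
f_t(x)=2k(x)\re\Bigl(\overline{g_t(\omega(x))}\int g_t\ud m_x\Bigr)-|g_t(\omega(x))|^2 .
\]
As in Wiener's lemma, $T^{-1}\int_0^Tf_t\ud t$ converges boundedly as $T\to\infty$. The limit $f$ is zero where $\omega(x)\in\Hp$, and
\[
f(x)=|g_0(\omega(x))|^2\bigl(2k(x)m_x(\{\omega(x)\})-1\bigr)\quad\text{where }\omega(x)\in\R .
\]
Since $v_t\to0$, dominated convergence gives $P_{f\eta}=0$. Thus $f=0$ $\eta$-a.e. But $k=1$ $\kappa_{\rm sing}$-a.e., so the second alternative in \eqref{eq_alt} would give $f(x)>0$. Hence the first alternative holds $\kappa_{\rm sing}$-a.e.

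Finally, for continuous $\varphi\ge0$ of compact support and any bounded interval $I$,
\[
\int_I\int\varphi\ud\mu_\lambda\ud\lambda\ge\frac1\pi\int\varphi(x)\int_Ip_{\omega(x)}(\lambda)\ud\lambda\ud\kappa_{\rm sing}(x).
\]
Divide by $|I|$ and shrink $I$ to a point. Weak continuity and Fatou's lemma give \eqref{eq_persist}.
\end{proof}

\section{Continuity with respect to Hausdorff measures}\label{sec_haus}

As in \cite{Ma}, we detect Hausdorff continuity through Poisson transforms.

\begin{lemma}\label{lem_crit}
Let $\{\sigma_\lambda\}$ be a Borel family of finite positive measures. Suppose that for each $z\in\Hp$ there is a positive measure $\rho_z$ on $\{w:\im w\ge\im z\}$, of mass at most a fixed constant $c$, such that
\[
P_{\sigma_\lambda}(z)\le\int p_w(\lambda)\ud\rho_z(w)\quad\text{for all }\lambda .
\]
If $S$ is Borel and $\Lambda^h(S)=0$, then $\sigma_\lambda(S)=0$ for $\Lambda^h$-a.e. $\lambda$.
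\end{lemma}
\begin{proof}
Suppose not. By Frostman's lemma \cite[\S II]{Ca}, the Borel set $\{\lambda:\sigma_\lambda(S)>0\}$ carries a measure $\nu\ne0$ with $\nu(I)\le h(|I|)$ for all intervals $I$. Cutting $\R$ into intervals of length $\epsilon$, starting at $\re w$, gives $P_\nu(w)\le(2+\pi)h(\epsilon)/\epsilon$ whenever $\im w\ge\epsilon$. So $\sigma=\int\sigma_\lambda\ud\nu$ satisfies
\[
\sigma([x-\epsilon,x+\epsilon])\le2\epsilon P_\sigma(x+i\epsilon)\le12c\,h(\epsilon).
\]
Hence $\sigma(S)=0$, a contradiction.
\end{proof}

The next statement can also be read off from \cite{CHK,St}.

\begin{prop}\label{prop_def}
If $0\le B\le1$ and $\Lambda^h(S)=0$, then $E_\lambda(S)B=0$ for $\Lambda^h$-a.e. $\lambda$.
\end{prop}
\begin{proof}
Let $\phi=B^{1/2}f$ and $z=x+i\epsilon$. For $\zeta\in\Hp$ put
\[
\psi=(A-x-i\epsilon(1-B)-\zeta B)^{-1}\phi,\qquad\Phi(\zeta)=\langle\phi,\psi\rangle .
\]
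Then $\im\zeta\,\|B^{1/2}\psi\|^2\le\im\Phi\le|\Phi|\le\|f\|\,\|B^{1/2}\psi\|$, so $|\Phi(\zeta)|\le\|f\|^2/\im\zeta$. Thus $\Phi=F_\rho$ for a positive measure $\rho$ of mass at most $\|f\|^2$, and
\[
P_{\mu_\lambda}(z)=\im\Phi(-\lambda+i\epsilon)=\int p_{-t+i\epsilon}(\lambda)\ud\rho(t).
\]
Apply Lemma \ref{lem_crit} for a countable dense set of vectors $f$.
\end{proof}

\begin{theorem}\label{thm_two}
Let $B$ be indefinite of rank two. If $\Lambda^h(S)=0$ and $E_0(S)=0$, then $E_\lambda(S)B=0$ for $\Lambda^h$-a.e. $\lambda$.
\end{theorem}
\begin{proof}
If $\liminf_{t\to0}h(t)/t=0$, then $\Lambda^h\equiv0$ and there is nothing to prove. So we may assume that $S$ is Lebesgue null. Normalize $\|B\|\le1$ and write $B=\langle e_1,\cdot\rangle e_2+\langle e_2,\cdot\rangle e_1$ with $e_1,e_2$ linearly independent. By symmetry it suffices to take $\phi=e_1$ and show that $\mu_\lambda(S)=0$ for $\Lambda^h$-a.e. $\lambda$.

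Let $M_\lambda(z)=[\langle e_j,(A_\lambda-z)^{-1}e_k\rangle]$, $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $D(z,\lambda)=\det(1+\lambda M_0J)$. Since $\im M_0>0$, $D$ has degree exactly two in $\lambda$. The resolvent identity gives $M_\lambda=(M_0-\lambda(\det M_0)J)/D$. Introducing the real measure $\tau_\lambda=\tr(BE_\lambda(\cdot))$, we get
\begin{equation}\label{eq_two}
F_{\mu_\lambda}=F_{\mu_0}/D,\qquad F_{\tau_\lambda}=\partial_\lambda D/D .
\end{equation}

If $D(z,\lambda)=0$ for a complex $\lambda$, then $z$ is an eigenvalue of $A+\lambda B$, so $|\im\lambda|\ge\im z$. As $z\to i\infty$, the two roots are asymptotic to $z/\beta_\pm$, where $\beta_-<0<\beta_+$ are the nonzero eigenvalues of $B$. Hence for all $z$ there is one root $a_\pm(z)$ in each half-plane, and both are analytic in $z$. By \eqref{eq_two},
\[
|P_{\tau_\lambda}(z)|\le p_{a_+(z)}(\lambda)+p_{\overline{a_-(z)}}(\lambda).
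\]
The right side is harmonic in $z$, so by Theorem \ref{thm_facts}(i) it also dominates $P_{|\tau_\lambda|}$. Lemma \ref{lem_crit} gives $|\tau_\lambda|(S)=0$ for $\Lambda^h$-a.e. $\lambda$. It remains to show that
\[
Z=\{\lambda:\ |\tau_\lambda|(S)=0,\ \mu_\lambda(S)>0\}
\]
is countable.

By \eqref{eq_two}, $G(z,\lambda)=-1/F_{\mu_\lambda}(z)$ is a quadratic polynomial in $\lambda$ with distinct roots. Let $G_*(z)\ne0$ be its critical value. Fix $\lambda\in Z$, write $G(z,\lambda+s)=G_0+2G_1s+G_2s^2$, and put
\[
\mathbf G=\begin{pmatrix}G_0&G_1\\G_1&G_2\end{pmatrix},\qquad\mathbf N=\frac1{G_0}\begin{pmatrix}-1&G_1\\G_1&\det\mathbf G\end{pmatrix}.
\]
Since $\im G>0$ for all real $s$, we have $\im\mathbf G\ge0$. If $\mathbf G\xi=\eta$, then $\mathbf N(\eta_1,\xi_2)=(-\xi_1,\eta_2)$, so $\im\mathbf N\ge0$ as well.

Now $\mathbf N_{11}=F_{\mu_\lambda}$ and $\mathbf N_{12}=\mathbf N_{21}=\frac12F_{\tau_\lambda}$. The matrix measure representing $\im\mathbf N$ is therefore diagonal on $S$, and it stays nonnegative when $\mu_\lambda|_S$ is subtracted from its first entry. Schur complements inherit a nonnegative imaginary part, so
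\[
P_{\mu_\lambda|_S}\le\im\bigl(\mathbf N_{11}-\mathbf N_{12}^2/\mathbf N_{22}\bigr)=\im(-1/G_*).
\]
The right side does not depend on $\lambda$. Hence $\mu_\lambda|_S=f_\lambda\vartheta$ for all $\lambda\in Z$, with a single $\sigma$-finite measure $\vartheta$.

Suppose $Z$ is uncountable. Then three of the sets $\{f_\lambda>0\}$, say for $\lambda_1,\lambda_2,\lambda_3$, intersect in positive $\vartheta$-measure. So $\sigma=(\min_jf_{\lambda_j})\vartheta$ is a nonzero singular measure carried by $S$. By Theorem \ref{thm_facts}(iii), at $\sigma$-a.e. $x$ each $F_{\mu_{\lambda_j}}/F_\sigma$ has a limit $\ge1$, while $F_{\mu_0}/F_\sigma\to0$ because $\mu_0(S)=0$. The quadratic polynomial $F_\sigma(z)G(z,\cdot)$ then stays bounded at three points and is unbounded at $0$. This contradicts Lagrange interpolation.
\end{proof}

\section{Flat bands \& their splitting}\label{sec_flat}

Let $B$ be indefinite and $\cH_0=\overline{\Ran B}$. We work on spaces $\cH_0\oplus\C^d$, where $B$ acts as $B\oplus0$ and $\Pi$ denotes the projection onto $\cH_0$.

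\begin{definition}
A \emph{flat band} of $A$ with energy $x\in\R$ is a pair of vectors $\psi,\chi$ with
\[
A\psi=x\psi,\qquad A\chi=x\chi-B\psi,\qquad B\chi=0\ne B\psi .
\]
\end{definition}

These are the relations of a singular Kronecker block of the pencil $A-x+\lambda B$. They make $\psi+\lambda\chi$ an eigenvector of $A_\lambda$ with eigenvalue $x$, for every $\lambda$.

By a \emph{form} we mean a positive definite quadratic form $Q$ on $\R^2$, identified with its matrix. We abbreviate $Q(\lambda):=Q((1,\lambda))$. If $Q$ is the Gram matrix of $\psi,\chi$, then $Q(\lambda)=\|\psi+\lambda\chi\|^2$. Let $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\Omega(\xi,\eta)=\langle\xi,\Omega\eta\rangle$. Let $\R^{q_+,q_-}$ be $\R^{q_++q_-}$ with the standard bilinear form $[\cdot,\cdot]$ of signature $(q_+,q_-)$.

\begin{definition}
A form $Q$ \emph{splits} into forms $Q_1,\dots,Q_N$ with \emph{type} $(q_+,q_-)$ if there are distinct $y_j\in\R$ and vectors $u_j\in\R^{q_+,q_-}$ such that
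\begin{equation}\label{eq_split}
\sum_jQ_j(\xi^j)+\sum_{j\ne k}c_{jk}\,\Omega(\xi^j,\xi^k)-Q\Bigl(\sum_j\xi^j\Bigr)>0,\quad c_{jk}=\frac{[u_j-u_k,u_j-u_k]}{y_j-y_k},
\end{equation}
for all $\xi^1,\dots,\xi^N\in\R^2$, not all zero.
\end{definition}

This is a positivity condition of Nevanlinna--Pick type. The $y_j$ may be multiplied by any nonzero constant. So the condition is invariant under linear changes of coordinates in $\R^2$, and $q_+$ and $q_-$ may be interchanged. The next lemma realizes splittings by operators.

\begin{lemma}\label{lem_insert}
Let $A$ act on $\mathcal K=\cH_0\oplus\C^d$ and have finitely many flat bands $(\psi_a,\chi_a)$ with distinct energies $x_a$. Suppose that each Gram matrix is a form which splits, with a type satisfying $q_\pm<n_\pm(B)$. List all resulting forms as $Q_1,\dots,Q_N$, and let $a(j)$ be the parent of $Q_j$.

Then there is a Hermitian $D$ on $\C^{2N}$ with $\|D\|\le\|A\|$ and the following property. For each $\epsilon>0$ there is a self-adjoint $A'$ on $\mathcal K\oplus\C^{2N}$ with $\|A'-A\oplus D\|<\epsilon$ such that:
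\begin{itemize}
\item[(i)] $A'$ has flat bands $(\psi'_j,\chi'_j)$ with distinct energies $x'_j$ and Gram matrices $Q_j$, and $\|\Pi\psi'_j-\Pi\psi_{a(j)}\|<\epsilon$;
\item[(ii)] each $x'_j$ is a simple eigenvalue of $A'+\lambda B$ for every $\lambda\in\mathbb Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Encode a band by the map $\Psi\xi=\xi_1\psi+\xi_2\chi$ on $\C^2$. Given $B\chi=0$, the band relations read
\begin{equation}\label{eq_band}
A\Psi\xi=x\Psi\xi-\xi_2B\psi .
\end{equation}
For a family of such maps, the prescription \eqref{eq_band} is symmetric exactly when
\begin{equation}\label{eq_sym}
(x_a-x_b)\Psi_a^*\Psi_b=\langle\psi_a,B\psi_b\rangle\,\Omega\quad\text{for all }a,b .
\end{equation}
In particular the given bands satisfy \eqref{eq_sym}, and $\langle\psi_a,B\psi_a\rangle=0$.

Choose $v_a$ with $\langle v_a,B\psi_a\rangle=1$ and $\langle v_a,Bv_a\rangle=0$. On the $B$-orthogonal complement of $\{\psi_a,v_a\}$, the form of $B$ has signature $(n_+-1,n_--1)$. So there is a real-linear map $U_a$ from $\R^{q_+,q_-}$ into this complement with $\langle U_au,BU_au'\rangle=[u,u']$. For small $t>0$ and $a=a(j)$ put
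\[
\psi^t_j=\psi_a+tU_au_j-\tfrac{t^2}2[u_j,u_j]v_a,\qquad x'_j=x_a-\tfrac{t^2}2y_j,\qquad\Phi_j\xi=\xi_1\psi_j^t+\xi_2\chi_a .
\]
If $a(j)=a(k)$, then $\langle\psi^t_j,B\psi^t_k\rangle=-\frac{t^2}2[u_j-u_k,u_j-u_k]$. Define a Hermitian block matrix $\Delta$ by
\[
\Delta_{jj}=Q_j-\Phi_j^*\Phi_j,\qquad\Delta_{jk}=\frac{\langle\psi^t_j,B\psi^t_k\rangle}{x'_j-x'_k}\,\Omega-\Phi_j^*\Phi_k\quad(j\ne k).
\]
As $t\to0$, the blocks with $a(j)\ne a(k)$ tend to zero by \eqref{eq_sym}. The blocks belonging to one parent tend to the matrix of \eqref{eq_split}. So $\Delta$ has a positive definite limit, which commutes with $D:=\bigoplus_jx_{a(j)}I_2$.

Let $\iota_j:\C^2\to\C^{2N}$ be the $j$th inclusion and set $\Psi'_j=\Phi_j\oplus\Delta^{1/2}\iota_j$. These maps have Gram matrices $Q_j$ and satisfy \eqref{eq_sym} with the energies $x'_j$. The combined map $\Psi':\C^{2N}\to\mathcal K\oplus\C^{2N}$ is bounded below, uniformly for small $t$. Hence \eqref{eq_band} defines a symmetric operator $Y$ on $\Ran\Psi'$.

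Let $\Pi'$ be the projection onto $\Ran\Psi'$, and let $W=(Y-A\oplus D)\Pi'$. In the limit $t=0$ the relations \eqref{eq_band} hold for $A\oplus D$, so $\|W\|\to0$. For small $t$ and small real $s$, the self-adjoint operator
\[
A'=A\oplus D+W+W^*(1-\Pi')+s(1-\Pi')
\]
extends $Y$, is $\epsilon$-close to $A\oplus D$, and satisfies (i).

Fix $\lambda$ and $j$. If $f,f'$ lie in $\ker(A'+\lambda B-x'_j)$ for two different values of $s$, then $(1-\Pi')f\perp(1-\Pi')f'$. By separability we can choose $s$ so that all these kernels, for $\lambda\in\mathbb Q$, lie in $\Ran\Psi'$. For $\sum_k\Psi'_k\xi^k$ in such a kernel, the $\C^{2N}$-component of the eigenvalue equation gives $\xi^k=0$ for $k\ne j$. What remains is $(\lambda\xi^j_1-\xi^j_2)B\psi'_j=0$. This proves (ii).
\end{proof}

We need two kinds of splitting. The first concentrates the weight $1/Q(\lambda)$ near finitely many couplings. Call a compact interval $J$ \emph{acute} for $Q$ if the $Q$-inner product of $(1,\lambda)$ and $(1,\lambda')$ is positive for all $\lambda,\lambda'\in J$.

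\begin{prop}\label{prop_one}
Let $J$ be acute for $Q$, and let $\epsilon>0$. There is $R_0$ such that for all $R\ge R_0$ and $N\ge2$, $Q$ splits with type $(N-1,0)$ into
\[
Q_j(\xi)=(1+\epsilon)Q(\xi)+RN^2(\xi_2-\lambda_j\xi_1)^2,
\]
where $\lambda_1,\dots,\lambda_N$ are the midpoints of the $N$ equal subintervals of $J$.
\end{prop}
\begin{proof}
Choose coordinates in which $Q$ is Euclidean and all $(1,\lambda)$, $\lambda\in J$, have polar angle in $(-\pi/4,\pi/4)$. The angles $\varphi_j$ of the vectors $(1,\lambda_j)$ are $\delta$-separated, with $\delta=c(Q,J)/N$. Take $y_j=\sin2\varphi_j$, and take mutually orthogonal $u_j$ with $[u_j,u_j]=\cos2\varphi_j$. After a translation the $u_j$ lie in a subspace of dimension $N-1$, and $c_{jk}=\cot(\varphi_j-\varphi_k)$.

In the new coordinates write $\xi^j=s_j(\cos\varphi_j,\sin\varphi_j)+t_j(-\sin\varphi_j,\cos\varphi_j)$. The left side of \eqref{eq_split} becomes
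\[
\sum_j\bigl(Q_j(\xi^j)-Q(\xi^j)\bigr)+2\sum_{j\ne k}\frac{t_js_k}{\sin(\varphi_j-\varphi_k)} .
\]
By the Montgomery--Vaughan inequality \cite{MV}, the matrix $[1/\sin(\varphi_j-\varphi_k)]_{j\ne k}$ has norm at most $\pi/\delta$. So the last term is at least $-\frac\epsilon2\sum s_j^2-\frac{2\pi^2}{\epsilon\delta^2}\sum t_j^2$. In the original coordinates $|t_j|\le C(Q,J)|\xi^j_2-\lambda_j\xi^j_1|$, and the claim follows.
\end{proof}

The second splitting loses almost no weight at any coupling. For $w\in\Hp$ let
\[
Q^w(\xi)=|\xi_2-w\xi_1|^2/\im w,\qquad\text{so that}\quad1/Q^w(\lambda)=p_w(\lambda).
\]
Write $\mathrm dm=\mathrm d\theta/2\pi$ on the circle, and let $\tilde f$ denote the conjugate function of $f$.

\begin{lemma}\label{lem_sq}
Let $w$ be an analytic map into $\Hp$, defined on the unit disc or on $\Hp$. Let $f$ be an $\R^2$-valued $L^2$ function on the boundary, supported in a compact set near which $w$ extends continuously with values in $\Hp$. Then, respectively,
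\begin{gather*}
\int\bigl(Q^w(f)+\Omega(f,\tilde f)\bigr)\ud m\ge Q^{w(0)}\Bigl(\int f\ud m\Bigr),\\
\int_\R\bigl(Q^w(f)+\Omega(f,\tilde f)\bigr)\ud X\ge0 .
\end{gather*}
\end{lemma}
\begin{proof}
Replacing $w$ by $(w+i\epsilon)/(1-i\epsilon w)$ and letting $\epsilon\to0$ at the end, we may assume that $w$ takes values in a compact subset of $\Hp$. Let $g=f+i\tilde f\in H^2$. Expanding both sides verifies the pointwise identity
\[
Q^w(\re g)+2\im g_1\re g_2=\frac{(\re(g_2-wg_1))^2}{\im w}+\im(wg_1^2).
\]
Also $\int\Omega(f,\tilde f)=2\int\tilde f_1f_2$. On the line, $wg_1^2\in H^1$ has integral zero, which gives the second inequality. On the circle, Cauchy--Schwarz and the mean value property show that the mean of the right side is at least its value at the origin. There $g=\int f\ud m$ is real, which gives the first inequality.
\end{proof}

\begin{prop}\label{prop_two}
There is $r<1$ with the following property. For each $\epsilon>0$ there are $\gamma>0$ and finitely many $w_j\in\Hp$ such that $Q^i$ splits with type $(1,1)$ into the forms $\gamma^{-1}Q^{w_j}$, and
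\begin{equation}\label{eq_weights}
\gamma\sum_jp_{w_j}\ge(1-\epsilon)p_i\ \text{ on }\R,\qquad\gamma\sum_j(\im w_j)^{1/2}\le r .
\end{equation}
\end{prop}
\begin{proof}
\emph{Two inequalities on the circle.} Let $w(\zeta)=i\sqrt{(1+\zeta)/(1-\zeta)}$, which maps the disc onto the sector $\pi/4<\arg w<3\pi/4$. Put $\Theta_\delta=\{\theta:|\sin\theta|\ge\delta\}$ and
\[
y(\theta)=-\cos\theta,\qquad u(\theta)=\bigl(\sqrt{(\sin\theta)_+},\sqrt{(\sin\theta)_-}\bigr)\in\R^{1,1},
\]
so that $[u,u]=\sin\theta$. With primes denoting values at $\theta'$, define the kernels
\[
C(\theta,\theta')=\cot\frac{\theta-\theta'}2=\frac{[u,u]+[u',u']}{y-y'},\qquad L(\theta,\theta')=-\frac{2[u,u']}{y-y'} .
\]
Here $L=0$ if $\theta,\theta'$ lie on opposite half-circles. The sum $C+L=[u-u',u-u']/(y-y')$ is continuous on $\Theta_\delta\times\Theta_\delta$. For a kernel $k$ set
\[
I_k(f)=\mathrm{p.v.}\iint k(\theta,\theta')\,\Omega(f(\theta),f(\theta'))\ud m\ud m .
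\]
For $\R^2$-valued $f\in L^2$ supported in $\Theta_\delta$ we claim
\begin{equation}\label{eq_CL}
\int Q^w(f)\ud m+I_C(f)\ge Q^i\Bigl(\int f\ud m\Bigr),\qquad\int Q^w(f)\ud m+I_L(f)\ge0 .
\end{equation}
The first inequality is Lemma \ref{lem_sq} on the disc. The second decouples over the two half-circles $\pm\sin\theta>0$. In the variable $X=\pm\cos\theta$, the boundary values $w(e^{i\theta})$ are, respectively,
\[
e^{3\pi i/4}\Bigl(\frac{1+X}{1-X}\Bigr)^{1/4}\qquad\text{and}\qquad e^{\pi i/4}\Bigl(\frac{1+X}{1-X}\Bigr)^{-1/4}.
\]
Both functions map $\Hp$ into $\Hp$. Lemma \ref{lem_sq} on the line, applied to $f/\sqrt{|\sin\theta|}$ as a function of $X$, gives the second inequality.

\emph{Discretization.} Let $\theta_j=\pi(j+\frac14)/n$ for $j\bmod2n$. The numbers $y_j=y(\theta_j)$ are distinct. Define real functions $\varphi_j$, of mean one, by
\[
\varphi_j(\theta)=\sum_{|l|<n}\sqrt{1-|l|/n}\;e^{il(\theta-\theta_j)} .
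\]
With $\vartheta=\theta_j-\theta_k$, the formulas for the Fej\'er kernel and its conjugate give
\[
\int\varphi_j\varphi_k\ud m=\frac{\sin^2(n\vartheta/2)}{n\sin^2(\vartheta/2)},\qquad\int\varphi_j\tilde\varphi_k\ud m=\cot\frac\vartheta2-\frac{\sin n\vartheta}{2n\sin^2(\vartheta/2)} .
\]
The first integral equals $n$ for $j=k$ and vanishes for all other even $j-k$. The second vanishes for $j=k$ and equals $C(\theta_j,\theta_k)$ otherwise. Put $T_\pm\xi=\sum_j(\pm1)^j\xi^j\varphi_j$ and $\|\xi\|_*^2=2n\sum_j|\xi^j|^2$. Then
\begin{equation}\label{eq_iso}
\begin{gathered}
\|T_+\xi\|^2+\|T_-\xi\|^2=\|\xi\|_*^2,\\
I_C(T_\pm\xi)=\sum_{j\ne k}(\pm1)^{j-k}C(\theta_j,\theta_k)\,\Omega(\xi^j,\xi^k).
\end{gathered}
\end{equation}
For every continuous $g$ on the circle,
\begin{equation}\label{eq_comm}
\bigl\|gT_\pm\xi-T_\pm\bigl((g(\theta_j)\xi^j)_j\bigr)\bigr\|\le o(1)\|\xi\|_*\qquad(n\to\infty),
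\end{equation}
uniformly in $\xi$. For $g=e^{ik\theta}$ this follows from Parseval's identity, since $\sqrt{(1-|l|/n)_+}$ changes by at most $\sqrt{|k|/n}$ when $l$ is shifted by $k$. The general case follows by uniform approximation.

Keep only the indices with $\theta_j\in\Theta_{2\delta}$. Put $w_j=w(e^{i\theta_j})$ and let $\|\xi\|_*=1$. Let $\beta$ be a continuous cutoff, equal to $1$ on $\Theta_{2\delta}$ and supported in $\Theta_\delta$, and set $f_\pm=\beta T_\pm\xi$. By \eqref{eq_comm}, $\|f_\pm-T_\pm\xi\|=o(1)$. Hence $I_C(f_\pm)=I_C(T_\pm\xi)+o(1)$ and $\int f_+\ud m=\sum_j\xi^j+o(1)$. Applying \eqref{eq_comm} to the entries of $\beta^2Q^w$ and polarizing the first identity in \eqref{eq_iso}, we get
\[
\int\bigl(Q^w(f_+)+Q^w(f_-)\bigr)\ud m=2n\sum_jQ^{w_j}(\xi^j)+o(1).
\]
Approximate $\beta(\theta)\beta(\theta')(C+L)$ uniformly by sums of products of continuous functions. Using \eqref{eq_comm} and $\sum_j|\xi^j|\le1$, we get
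\[
I_{C+L}(f_-)=\sum_{j\ne k}(-1)^{j-k}(C+L)(\theta_j,\theta_k)\,\Omega(\xi^j,\xi^k)+o(1).
\]
Now add the first inequality in \eqref{eq_CL} for $f_+$ to the second for $f_-$. The result is
\[
2n\sum_jQ^{w_j}(\xi^j)+\sum_{j\ne k}\bigl(C+(-1)^{j-k}L\bigr)(\theta_j,\theta_k)\,\Omega(\xi^j,\xi^k)\ge Q^i\Bigl(\sum_j\xi^j\Bigr)-o(1).
\]
The coefficient in the double sum is $c_{jk}$ for $u_j=(-1)^ju(\theta_j)$. The forms $Q^w$ are uniformly positive on $\Theta_{2\delta}$. So \eqref{eq_split} holds with $\gamma^{-1}=2n(1+\delta)$ once $n$ is large.

\emph{The weights.} In the sector, $p_w/p_i\le c(|w|+|w|^{-1})$ on $\R$, and $w^{\pm1}\in H^1$. Hence $\int p_{w(e^{i\theta})}\ud m=p_i$. The relative contribution of the complement of $\Theta_{2\delta}$ to this integral tends to zero with $\delta$, uniformly on $\R$. The Riemann sums of $p_w(\lambda)/p_i(\lambda)$ over $\Theta_{2\delta}$ converge uniformly in $\lambda\in\R\cup\{\infty\}$. Finally, by strict concavity,
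\[
r:=\int(\im w)^{1/2}\ud m<\Bigl(\int\im w\ud m\Bigr)^{1/2}=1 .
\]
Choosing $\delta$ small and then $n$ large gives \eqref{eq_weights}.
\end{proof}

\section{Proof of the main Theorem (Theorem \ref{thm_main})}\label{sec_main}

Step 1 proves (i) and (ii). Steps 2 and 3 prove Theorem \ref{thm_ex}, and Step 4 derives (iii).

\subsection*{Step 1: Sufficiency}
Let $\Lambda^h(S)=0$. The last statement of (ii) is immediate from Proposition \ref{prop_def}. Assume now that also $E_0(S)=0$. It suffices to show that $E_\lambda(S)=0$ for $\Lambda^h$-a.e. $\lambda$.

In case (ii), Proposition \ref{prop_def} or Theorem \ref{thm_two} gives $BE_\lambda(S)=0$ for $\Lambda^h$-a.e. $\lambda$. For such $\lambda$, Lemma \ref{lem_red} gives $E_\lambda(S)\le E_0(S)=0$.

In case (i) we have $h(t)=t$, and we may assume \eqref{eq_index}. By Theorem \ref{thm_index}, $E_\lambda(S)\phi=0$ for a.e. $\lambda$, where $\phi$ is the vector in \eqref{eq_index}. For such $\lambda$, Lemma \ref{lem_red} gives $E_\lambda(S)\le1_S(A-\lambda C)$. The latter projection vanishes for a.e. $\lambda$ by the semidefinite case.

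\subsection*{Step 2: A tree of forms}
Let $B$ be as in Theorem \ref{thm_ex}. We construct finite families $\mathcal G_k$ of forms, starting from $\mathcal G_0=\{Q^i\}$. The family $\mathcal G_k$ is obtained by splitting every member of $\mathcal G_{k-1}$ with a type satisfying $q_\pm<n_\pm(B)$. We also construct $K$ and subfamilies $\mathcal G'_k\subseteq\mathcal G_k$ such that $W_k(\lambda)=\sum_{Q\in\mathcal G'_k}1/Q(\lambda)$ satisfies
\begin{equation}\label{eq_tree}
\inf_{\lambda\in K}\liminf_{k\to\infty}W_k(\lambda)>0,\qquad\sum_kW_k(\lambda)<\infty\ \text{ for }\lambda\notin[1,2].
\end{equation}

\emph{Case $n(B)\ge2$.} Let $K=[1,2]$. By Proposition \ref{prop_two} and a change of coordinates, $s^{-1}Q^{a+ib}$ splits into the forms $(s\gamma)^{-1}Q^{a+bw_j}$. Use this at stage $k$ with $\epsilon=2^{-k-1}$. The members $s^{-1}Q^w$ of $\mathcal G_k$ then satisfy
\[
\sum s\,p_w\ge\tfrac12p_i,\qquad\sum s\,(\im w)^{1/2}\le r^k .
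\]
Let $\mathcal G'_k$ consist of those with $\dist(w,K)\le r^{k/3}$. Note that $p_w(\lambda)\le(\im w)^{1/2}|w-\lambda|^{-3/2}$. Therefore $W_k\ge\frac12p_i-r^{k/2}$ on $K$, and $W_k(\lambda)=O(r^k)$ for each $\lambda\notin K$. This gives \eqref{eq_tree}.

\emph{Case $n(B)=1$.} Take $\mathcal G'_k=\mathcal G_k$. Each member of $\mathcal G_k$ will carry an acute interval of a common length $\ell_k$, starting with $[1,2]$. At stage $k$ apply Proposition \ref{prop_one} to all members of $\mathcal G_{k-1}$, with $\epsilon=2^{-k}$, a common $R\ge2^k\,\#\mathcal G_{k-1}$, and a common $N=N_k$. Give the child $Q_j$ the interval centered at $\lambda_j$ of length $\ell_k=c_k/N_k$. We can choose $c_k\le\ell_{k-1}/2$, independently of $N_k$, so small that this interval is acute for $Q_j$ and $Q_j(\lambda)\le(1+2^{1-k})Q(\lambda)$ on it.

Let $K$ be the Cantor set defined by these intervals. Then $W_k\ge\frac15\prod_{l\ge1}(1+2^{1-l})^{-1}$ on $K$, and $W_k(\lambda)\le2^{-k}\dist(\lambda,[1,2])^{-2}$ for $k\ge1$. This gives \eqref{eq_tree}.

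If $B$ has finite rank, take $N_k=2$. This is allowed because $\max\{n_+,n_-\}\ge2$. If $B$ has infinite rank, take $N_k\ge(2/c_k)^k$. The intervals of generation $k$ are separated by at least $\ell_{k-1}/(2N_k)$. The standard bound for such Cantor sets \cite[Example 4.6]{Fa} then gives
\[
\dim_HK\ge\liminf_{k\to\infty}\frac{\log(N_1\cdots N_k)}{\log(2/\ell_k)}\ge1 .
\]

\subsection*{Step 3: The operator}
Choose a unit vector $\phi\in\Ran B$ with $\langle\phi,B\phi\rangle=0$. On $\cH_0\oplus\C$ let $\chi=0\oplus1$ and
\[
A^{(0)}=-\langle\chi,\cdot\rangle B\phi-\langle B\phi,\cdot\rangle\chi .
\]
Then $(\phi,\chi)$ is a flat band with energy $0$ and Gram matrix $Q^i$. Repeated use of Lemma \ref{lem_insert}, with tolerances $\epsilon_k\le2^{-k-1}$ to be fixed below, gives operators $A^{(k)}$ with flat bands indexed by $\mathcal G_k$. All these bands satisfy $\|\Pi\psi-\phi\|\le\frac12$. Extended by zero, the $A^{(k)}$ are uniformly bounded and converge strongly to a self-adjoint $A$ on $\cH_0\oplus\ell^2$. Since $\dim\ker B=\infty$, we may identify this space with $\cH$.

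Fix an injective $T\ge0$ of trace one on $\cH_0$, and put $\rho_\lambda=\tr(T\Pi E_\lambda(\cdot)\Pi)$. Define $\mu^{(k)}_\lambda$ and $\rho^{(k)}_\lambda$ from $A^{(k)}$ in the same way as $\mu_\lambda$ and $\rho_\lambda$. Let $X_k$ be the set of energies of the bands in $\mathcal G'_k$. Since $\Pi\chi=0$ for every band, Lemma \ref{lem_insert} gives, for $k\ge1$,
\[
\mu^{(k)}_\lambda(X_k)\ge\tfrac14W_k(\lambda)\quad(\lambda\in\R),\qquad\rho^{(k)}_\lambda(X_k)\le\tfrac94W_k(\lambda)\quad(\lambda\in\mathbb Q).
\]

Enumerate $\mathbb Q$. Once $A^{(k)}$ is known, cover $X_k$ by short open intervals $I$ with $\sum h(|I|)\le2^{-k}$, and call their union $S_k$. If the intervals are short enough, there are continuous, compactly supported functions $0\le f_k\le1_{S_k}\le g_k$ such that $f_k=1$ on $X_k$ and
\[
\int g_k\ud\rho^{(k)}_\lambda\le\rho^{(k)}_\lambda(X_k)+2^{-k}\quad\text{for the first $k$ rationals }\lambda .
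\]
The continuous functional calculus is uniformly continuous on bounded sets. So we can choose $\epsilon_{k+1}$ small enough that
\[
\bigl\|\Pi f(A^{(k+1)}+\lambda B)\Pi-\Pi f(A^{(k)}+\lambda B)\Pi\bigr\|\le2^{-k}
\]
for $|\lambda|\le k$ and $f\in\{f_l,g_l:l\le k\}$. Summing these errors, we obtain for each fixed $\lambda$ and all large $k$
\[
\mu_\lambda(S_k)\ge\tfrac14W_k(\lambda)-2^{1-k},\qquad\rho_\lambda(S_k)\le\tfrac94W_k(\lambda)+2^{2-k},
\]
the second inequality for rational $\lambda$.

Let $S=\limsup_kS_k$. Then $\Lambda^h(S)=0$. Since $\mu_\lambda(S)\ge\limsup_k\mu_\lambda(S_k)$, \eqref{eq_tree} gives $\inf_{\lambda\in K}\mu_\lambda(S)>0$. For $\lambda\in\mathbb Q\setminus[1,2]$, \eqref{eq_tree} and the Borel--Cantelli lemma give $\rho_\lambda(S)=0$. For these $\lambda$, $E_\lambda(S)$ therefore vanishes on the smallest closed $A_\lambda$-invariant subspace containing $\cH_0$. This subspace does not depend on $\lambda$. On its orthogonal complement, replace $A$ by a real constant outside $S$. This proves Theorem \ref{thm_ex}.

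\subsection*{Step 4: Necessity}
If $n(B)\ge2$, apply Theorem \ref{thm_ex} with $h(t)=t$, and let $\nu$ be Lebesgue measure on $[1,2]$. If $B$ is indefinite of rank at least three, let $\nu$ be a probability measure on $K$ without atoms. Then $h(t)=t+\sup_{|I|\le t}\nu(I)$ is a gauge and $\nu$ is $h$c; apply Theorem \ref{thm_ex} with this $h$. In both cases $\Lambda^h(S)=0$ and $E_0(S)=0$, but $\kappa(S)>0$. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{Ca} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, 1967.

\bibitem{CHK} J.-M. Combes, P. D. Hislop and F. Klopp, \emph{An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators}, Duke Math. J. \textbf{140} (2007), 469--498.

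\bibitem{Fa} K. Falconer, \emph{Fractal geometry}, 2nd ed., Wiley, 2003.

\bibitem{GNN} F. Gesztesy, S. N. Naboko and R. Nichols, \emph{On a problem in eigenvalue perturbation theory}, arXiv:1406.2371.

\bibitem{GJW} P. Grech, V. Jak\v{s}i\'c and M. Westrich, \emph{The spectral structure of the electronic black box Hamiltonian}, arXiv:1208.2420.

\bibitem{Ho} J. S. Howland, \emph{Perturbation theory of dense point spectra}, J. Funct. Anal. \textbf{74} (1987), 52--80.

\bibitem{JL} V. Jak\v{s}i\'c and Y. Last, \emph{A new proof of Poltoratskii's theorem}, J. Funct. Anal. \textbf{215} (2004), 103--110.

\bibitem{KS} M. Krishna and P. Stollmann, \emph{Direct integrals and spectral averaging}, arXiv:1011.1920.

\bibitem{LST} C. Liaw, E. Saksman and S. Treil, \emph{Analysis of the singular spectrum for general perturbations}, arXiv:2608.22563.

\bibitem{LT} C. Liaw and S. Treil, \emph{Matrix measures and finite rank perturbations of self-adjoint operators}, arXiv:1806.08856.

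\bibitem{Ma} C. A. Marx, \emph{Continuity of spectral averaging}, arXiv:1009.3694.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Po} A. G. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, St. Petersburg Math. J. \textbf{5} (1994), 389--406.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{St} P. Stollmann, \emph{From uncertainty principles to Wegner estimates}, Math. Phys. Anal. Geom. \textbf{13} (2010), 145--157.

\end{thebibliography}

\end{document}
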